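\documentclass[hidelinks]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{There are at most $2^{n-n^{4/5-o(1)}}$ cycle sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Faudree asked how many sets occur as the set of cycle lengths of a graph on $n$ vertices. Nenadov, improving a result of Verstra\"ete, proved the upper bound $2^{n-n^{1/2-o(1)}}$. We lower it to $2^{n-n^{4/5-o(1)}}$, and to $2^{n-n^{1-o(1)}}$ for graphs of degeneracy $n^{o(1)}$. We show that every cycle which uses an edge of a dense, well-connected subgraph forces a two-dimensional progression of cycle lengths. An incidence argument then bounds the number of lengths such cycles can have.
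\end{abstract}

\section{Introduction}

The \emph{cycle set} $\cS(G)$ of a graph $G$ is the set of lengths of its cycles. Much is known about the size of this set when $G$ is Hamiltonian. Buci\'c, Gishboliner, and Sudakov \cite{BGS} proved that an $n$-vertex Hamiltonian graph of minimum degree at least $3$ has $n^{1-o(1)}$ cycle lengths. Very recently, Chen, Hao, and Shan \cite{CHS} and Li, Yu, and Zhou \cite{LYZ} improved this to $\Omega(n)$.

Less is known about the question, raised by Erd\H{o}s and Faudree (see \cite{Erdos}), of how many subsets of $\{3,\ldots,n\}$ are cycle sets of $n$-vertex graphs. Verstra\"ete \cite{Ver} confirmed the conjectured bound $o(2^n)$ by showing that there are at most $2^{n-n^{1/10}}$. Nenadov \cite{Nen} obtained $2^{n-\Omega(\sqrt n/\log^{3/2}n)}$, which to our knowledge is the best published bound. We raise the exponent from $1/2$ to $4/5$.

\begin{theorem}\label{thm:main}
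Graphs on $n$ vertices have at most $2^{n-\Omega(n^{4/5}/\log^{19}n)}$ different cycle sets.
\end{theorem}

A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. For small $d$, a part of the proof gives an almost linear saving in the exponent.

\begin{theorem}\label{thm:sparse}
For every $d\ge1$, the $d$-degenerate graphs on $n$ vertices have at most $2^{n-\Omega(n/(d\log^{15}n))}$ different cycle sets.
\end{theorem}

As in \cite{Nen,Ver}, we may assume that $G$ has an almost spanning cycle, and graphs with $o(n/\log n)$ further edges can simply be counted. In the remaining case those papers find a large subset of $\cS(G)$ with a short description. The number of edges alone cannot guarantee more than about $\sqrt n$ lengths, since all the further edges may lie in a clique on $\sqrt n$ vertices. We therefore treat dense subgraphs differently.

After discarding a small family of sets, we may assume that $\cS(G)$ contains no large sumset. In Section \ref{sec:structure} we show that $G$ then has few vertices of degree at least $3$, so all but a few of the further edges lie in dense, well-connected subgraphs. We also show that the length of a cycle through such an edge is close to the apex of a triangular array of cycle lengths. The key step, Lemma \ref{lemma:apex}, says that there are few such apices. Hence $\cS(G)$ is the union of a small set and the cycle set of a graph with very few edges.

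The best lower bound we know of is of order $2^{n/2}$ and is due to Faudree (see \cite{Nen}). We have not been able to prove an upper bound of the form $2^{(1-c)n}$, and we describe the obstacle in Section \ref{sec:concluding}.

\section{Definitions}

Throughout, $n$ is sufficiently large, $L=\lceil\log_2n\rceil$, $[n]=\{1,\ldots,n\}$, and all graphs have at most $n$ vertices. Implicit constants are absolute.

\begin{itemize}
\item A set $S\subseteq[n]$ is \emph{$s$-generic} if it has an element larger than $n-s$, and $|A+B|<s$ for all $A,B\subseteq\mathbb Z$ with $A+B\subseteq S$ and $|A|,|B|\ge2L$.

\item An integer $x$ is \emph{$K$-flexible} in $S$ if there are integers $g_1,\ldots,g_K$ such that
\[
x+\sum_{i\in I}g_i+2j\in S\qquad\text{for all } I\subseteq[K]\text{ and }0\le j\le|I|.
\]

\item An integer $x$ is a \emph{$k$-apex} of $S$ if there is an integer $\delta$, called a \emph{direction} of $x$, such that
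\[
x+j\delta+2i\in S\qquad\text{for all }0\le i\le j\le k.
\]

\item The \emph{density} of a graph $D$ is $e(D)/v(D)$. We call $D$ \emph{$r$-robust} if deleting any set of at most $r$ vertices leaves a connected graph of diameter at most $4L^2$.

\item Let $X$ and $Y$ be disjoint ordered sets of vertices, such as two directed paths. Graphs $\Gamma_1,\ldots,\Gamma_t$ form a \emph{chain} if, whenever $i<j$, all vertices of $\Gamma_i$ in $X$ precede all vertices of $\Gamma_j$ in $X$, and the same holds in $Y$. We use the same word for families of paths, identifying each family with its union.

\item A \emph{dyadic interval of level $a$} is a set $\{i2^a+1,\ldots,(i+1)2^a\}$. The \emph{level} of a pair $x<y$ in $[n]$ is the level of the smallest dyadic interval containing both. It belongs to $[L]$, and $x$ and $y$ lie in the left and the right half of this interval, respectively.
\end{itemize}

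We use the following known results. Mader \cite{Mader} proved that a graph of density at least $4$ has a $3$-connected subgraph. Any two distinct vertices of a $3$-connected graph are joined by two paths whose lengths differ by $1$ or $2$; this is a special case of the theorem on admissible paths of Gao, Huo, Liu, and Ma \cite{GHLM} (see also Fan \cite{Fan}). Together these give:
\begin{itemize}
\item[$(\ast)$] A bipartite graph of density at least $4$ has a subgraph, with at least three vertices in each class, in which any two distinct vertices are joined by two paths whose lengths differ by exactly $2$.
\end{itemize}
We also need the sunflower lemma \cite{ER}: a family of more than $t!(k-1)^t$ sets of size $t$ has $k$ members whose pairwise intersections are all equal.

\section{The Apex lemma}\label{sec:apex}

This section involves no graphs. We first check that almost all sets are generic. The reason is the one behind the fingerprints of \cite{Nen}: a large sumset has a large subset which is cheap to describe.

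\begin{lemma}\label{lemma:generic}
For every integer $L^5\le s\le n$, at most $2^{n-s/L^3}$ subsets of $[n]$ are not $s$-generic.
\end{lemma}
\begin{proof}
Choose $S\subseteq[n]$ uniformly at random. It has no element larger than $n-s$ with probability $2^{-s}$. Suppose that $A+B\subseteq S$, where $|A|\ge|B|\ge2L$ and $|A+B|\ge s$. After translating, $A\subseteq[n]$ and $B\subseteq\{0,\ldots,n-1\}$.

There are at most $(n+1)^{2s/(5L)}\le2^{s/2}$ such pairs with $|A|\le s/(5L)$, so one of them occurs with probability at most $2^{-s/2}$. If $|A|>s/(5L)$, take $B'\subseteq B$ of size $2L$. A translate of $B'$ meets at most $4L^2$ translates of $B'$, so $S$ contains $r=\lceil s/(20L^3)\rceil$ disjoint ones. This has probability at most
\[
n^{2L+r}2^{-2Lr}\le2^{2L^2-Lr}\le2^{-s/(40L^2)}.
\]
The three probabilities sum to at most $2^{-s/L^3}$.
\end{proof}

The next lemma determines the exponent $4/5$. Its proof combines a count of pairs of nearby elements, in the spirit of Solymosi \cite{Sol}, with an overlap estimate modelled on C\'ordoba's argument for planar Kakeya sets \cite{Cor}.

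\begin{lemma}\label{lemma:apex}
Let $s\ge L^5$, let $k$ be even with $4L\le k\le n$, and let $S\subseteq[n]$ be $s$-generic. Then the $k$-apices of $S$ can be covered by $O(s+L^2s^2/k^4)$ intervals of length $k$.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal arithmetic progression of difference $2$ in $S$ which has at least $2L$ terms. The union $N$ of all runs has the form $A+\{0,2,\ldots,4L-2\}$. Thus $|N|<s$, by genericity if $|A|\ge2L$ and trivially otherwise.

Call an integer \emph{shadowed} if it is within distance $3k|P|$ of some run $P$. The runs are disjoint, so the shadowed integers can be covered by $O(s)$ intervals of length $k$. Let $\cA$ be a maximal set of unshadowed $k$-apices with pairwise distances at least $k$. It suffices to show that $|\cA|=O(s+L^2s^2/k^4)$.

Fix a direction $\delta_x$ for each $x\in\cA$. If $2L\le d\le k$, then $x+d\delta_x$ lies in a run with more than $d$ terms. Therefore
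\begin{equation}\label{eq:shadow}
|y-x-d\delta_x|>3kd\qquad\text{for all }x,y\in\cA\text{ and }2L\le d\le k.
\end{equation}

\paragraph{Many steps have few types.}
Partition $\mathbb Z$ into \emph{cells} of $k$ consecutive integers. Mark each cell containing a point $x+j\delta_x$ with $x\in\cA$ and $k/2\le j\le k$. A marked cell and the following cell together contain at least $k/2$ elements of $N$, so there are $M\le4s/k$ marked cells. Number them $1,\ldots,M$ from left to right.

A \emph{step} is a pair $(x,j)$ with $x\in\cA$ and $k/2\le j<k$. Its \emph{type} is the pair $(a,b)$ of numbers of the cells containing $x+j\delta_x$ and $x+(j+1)\delta_x$. For fixed $x$ the sequence $x+j\delta_x$ is monotone, so the values $|a-b|$ of its $k/2$ steps sum to at most $M$. At least $k/4$ of them are thus at most $4M/k$. Hence at least $|\cA|k/4$ steps have their types in a set of size at most
\begin{equation}\label{eq:types}
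M(8M/k+1)=O(s^2/k^3+s/k).
\end{equation}

\paragraph{Few pairs of steps share a type.}
Fix $x\in\cA$. We count pairs of steps $(x,j)$, $(x',j')$ of the same type with $j\ge j'$. Put
\[
d=j-j',\qquad\sigma=\delta_{x'}-\delta_x,\qquad u=x'-x-d\delta_x.
\]
Equality of the types gives $|u+j'\sigma|<k$ and $|u+(j'+1)\sigma|<k$, so $|\sigma|<2k$. Let $W$ be the least power of two larger than $|\sigma|$, with $W=1$ if $\sigma=0$. There are $O(L)$ possible values of $W$, and we fix one. Note that $|u|<kW$.

Given $x'$ and $d$, there are at most $8k/W$ choices for $j'$. This is clear if $\sigma=0$. Otherwise the condition $|u+j'\sigma|<k$ leaves at most $2k/|\sigma|+1\le4k/|\sigma|\le8k/W$ choices.

To bound the number of pairs $(x',d)$ which occur, split $[-kW,kW)$ into $2W$ intervals of $k$ integers. Suppose that $(x_1,d_1)$ and $(x_2,d_2)$, with $d_1\le d_2$, give values of $u$ in the same interval. Then
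\[
|x_2-x_1-(d_2-d_1)\delta_x|<k.
\]
If $d_1=d_2$, this forces $x_1=x_2$. If $d_1<d_2$, then $|\delta_{x_1}-\delta_x|<2k$ yields
\[
|x_2-x_1-(d_2-d_1)\delta_{x_1}|<3k(d_2-d_1),
\]
and so $d_2-d_1<2L$ by \eqref{eq:shadow}. Each interval therefore accounts for at most $2L$ pairs $(x',d)$, which gives at most $4WL$ pairs in all.

Summing over $W$ and $x$, we find that $O(|\cA|kL^2)$ ordered pairs of steps, equal ones included, share a type. By \eqref{eq:types} and the Cauchy--Schwarz inequality,
\[
(|\cA|k/4)^2=O\bigl((s^2/k^3+s/k)\cdot|\cA|kL^2\bigr).
\]
Thus $|\cA|=O(L^2s^2/k^4+L^2s/k^2)$, which suffices as $k\ge L$.
\end{proof}

We pass from flexible integers to apices by an argument of Erd\H{o}s and S\'ark\"ozy \cite{ES}.

\begin{lemma}\label{lemma:sunflower}
Let $k\ge2$ and $K=8L^2k$. Every $K$-flexible integer in a set $S\subseteq[n]$ is a $k$-apex of $S$.
\end{lemma}
\begin{proof}
The numbers $g_i$ in the definition satisfy $|g_i|\le n$. Put $t=2L$. There are $\binom Kt\ge(2tk)^t\ge n^2\,t!\,k^t$ sets $I\subseteq[K]$ of size $t$, and their sums $\sum_{i\in I}g_i$ take at most $2tn+1<n^2$ values. By the sunflower lemma, some $k$ sets with the same sum have equal pairwise intersections. Removing the common part leaves $k$ disjoint non-empty sets with a common sum $\delta$. A union of $j$ of these has sum $j\delta$ and at least $j$ elements, so $\delta$ is a direction.
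\end{proof}

\section{Structural lemmata}\label{sec:structure}

\subsection{Vertices of degree at least three}

\begin{lemma}\label{lemma:branch}
Let $s\ge L^5$, let $G$ be an $n$-vertex graph such that $\cS(G)$ is $s$-generic, and let $H$ be a longest cycle of $G$. Then at most $sL^{10}$ vertices are incident with an edge of $E(G)\setminus E(H)$.
\end{lemma}

This is a relative of the results in \cite{BGS,CHS,LYZ}. We cannot quote them, because we need a sumset and must allow vertices outside $H$, but we borrow their ideas. The ordered blocks come from \cite{BGS}. The use of Ruzsa-type inequalities, and of one edge crossing many others, comes from \cite{CHS,LYZ}.

Let $X$ and $Y$ be disjoint directed paths. A \emph{rung system} is a family of paths from $X$ to $Y$, called \emph{rungs}, with the following properties: they all have the same length, they have no inner vertices in $X\cup Y$, their ends in $X$ are distinct, and rungs with different ends in $Y$ are vertex-disjoint.

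\begin{lemma}\label{lemma:rails}
Suppose that subfamilies $R_1,\ldots,R_{2L}$ of a rung system form a chain and that each has at least $q>0$ rungs. Then the first vertices of $X$ and $Y$ are joined by paths of at least $q/(6L)$ different lengths in the union of $X$, $Y$ and these rungs.
\end{lemma}
\begin{proof}
Let $\lambda$ be the length of the rungs. Write a rung as $(x,y)$, where $x$ and $y$ are the distances of its ends from the first vertices of $X$ and $Y$. Two rungs $(x,y)$ and $(x',y')$ \emph{cross} if $x<x'$ and $y>y'$. In that case we may replace $X[x,x']$ and $Y[y',y]$ by the two rungs. We again obtain two disjoint paths, now with their tails exchanged, and their total length changes by $2\lambda-(x'-x)-(y-y')$.

Let $U_i$ consist of $0$ and all such changes for crossing pairs in $R_i$, and let $V_i=\{x+y+\lambda:(x,y)\in R_i\}$. Put $Z_0=\{0\}$ and $Z_j=U_1+\cdots+U_j\subseteq[-n,n]$. Making at most one exchange in each of $R_1,\ldots,R_{j-1}$, and then joining the two paths by a rung of $R_j$, shows that every element of $Z_{j-1}+V_j$ is the length of a path of the required kind.

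Since $2n+1<2^{2L}$, some $j\in[2L]$ satisfies $|Z_j|\le2|Z_{j-1}|$. Ruzsa's triangle inequality states that $|Z||V-U|\le|Z+V||Z+U|$. (Fix a representation $v-u$ of each element of $V-U$, and map $(z,v-u)$ to $(z+v,z+u)$.) It gives
\[
|Z_{j-1}+V_j|\ge|V_j-U_j|/2.
\]
It remains to show that $|V_j-U_j|\ge q/(3L)$.

Call a rung $(x,y)\in R_j$ a \emph{record} if no rung $(x',y')\in R_j$ has $x'<x$ and $y'>y$. List the records as $(x_1,y_1),(x_2,y_2),\ldots$ with $x_1<x_2<\cdots$. Then $y_1\le y_2\le\cdots$, so the numbers $w_h=x_h+y_h$ satisfy $w_{h+1}-w_h\ge x_{h+1}-x_h$. For a rung $(x,y)\in R_j$, take the largest $h$ with $x_h\le x$ and give the rung the value $\phi=w_h+2(x-x_h)$. If the rung is a record, then $\phi+\lambda\in V_j\subseteq V_j-U_j$. Otherwise $(x_h,y_h)$ crosses it, and
\[
\phi-\lambda=(x+y+\lambda)-\bigl(2\lambda-(x-x_h)-(y_h-y)\bigr)\in V_j-U_j.
\]

A given value $\phi$ arises from at most one rung for each $h$. If it arises from $h$ and also from a larger index, then $w_{h+1}\le\phi$ and $\phi-w_h<2(w_{h+1}-w_h)$. Hence $0\le\phi-w_{h+1}<(\phi-w_h)/2$. As $\phi-w_h\le2n$, each value arises from at most $L+3$ rungs. Therefore $|V_j-U_j|\ge q/(2(L+3))\ge q/(3L)$.
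\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:branch}]
Label the vertices of $H$ by $1,2,\ldots$ in cyclic order. By genericity, fewer than $s$ vertices lie outside $H$. It thus suffices to reach a contradiction from the assumption that $m\ge15sL^9$ vertices of $H$ have degree at least $3$.

We first choose at least $m/5$ short paths, called \emph{ears}, each with ends $x<y$ on $H$. Suppose that at least $m/2$ vertices are incident with chords of $H$. After reversing the labelling if necessary, at least $m/4$ of them have a chord to a larger vertex, and we take one such chord for each. Otherwise at least $m/2$ vertices of $H$ have a neighbour outside $H$, and we assign each of them to one such neighbour. For each outside vertex $v$ which is used, let $y$ be the largest vertex assigned to $v$, and take the paths $xvy$ for all $x<y-2$ assigned to $v$. This gives at least $m/2-3s$ ears.

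In both cases all ears have the same length, each is shorter than the corresponding difference $y-x$, and their left ends $x$ are distinct. Two ears of length $2$ have the same inner vertex if and only if they have the same right end $y$.

Keep at least $m/(5L)\ge3sL^8$ ears whose pairs of ends have the same level. The dyadic intervals of this level cut $H$ into disjoint paths. Consider such a path $I$ containing the ends of $q=q_I\ge1$ of the kept ears, and let $X$ and $Y$ be its parts in the left and right halves of the interval. These ears form a rung system between $X$ and $Y$. Let $A_I$ be the set of lengths of paths between the two ends of $I$ in the union of $I$ and its ears. We claim that if $q\ge L^8$, then
\begin{equation}\label{eq:interval}
|A_I|\ge q/L^6,\qquad\text{and}\qquad A+B\subseteq\cS(G)\text{ for some }A,B\text{ with }|A|,|B|\ge q/L^6.
\end{equation}
Put $p=128L^2$.

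\begin{itemize}
\item \textbf{Case 1: More than $q/p$ ears have the same right end.} Using one of them at a time gives $|A_I|\ge q/p$. Their left ends have a common neighbour outside $X$, so $x'-x+2\in\cS(G)$ for any two such ends $x<x'$. Letting $x$ range over the first half of these ends and $x'$ over the second half gives the sumset.

\item \textbf{Case 2: Every vertex is an end of at most $q/p$ ears.} Cut each of $X$ and $Y$ greedily into at most $2p$ subpaths, each meeting at most $2q/p$ ears. Call a pair of subpaths \emph{rich} if at least $q/(8p^2)$ ears join them. Rich pairs account for at least $q/2$ ears, so a maximal family of disjoint rich pairs has at least $p/8=(4L)^2$ members. By the Erd\H{o}s--Szekeres theorem, the ear families $R_1,\ldots,R_{4L}$ of some $4L$ of these form a chain, possibly after reversing the direction of $Y$.

Delete one edge of $X$ and one edge of $Y$ between $R_{2L}$ and $R_{2L+1}$. Apply Lemma \ref{lemma:rails} on both sides, directing the paths away from the deleted edges. Each side gives at least $q/(48p^2L)\ge q/L^6$ lengths. One path from each side forms a cycle with the two deleted edges, which gives the sumset.

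Next, apply Lemma \ref{lemma:rails} to $R_1,\ldots,R_{2L}$ and the parts of $X$ and $Y$ before the deleted edges. We obtain paths of at least $q/L^6$ lengths between the first vertices of $X$ and $Y$. If $Y$ was reversed, these vertices are the ends of $I$. If not, extend all the paths in the same way: step from the first vertex of $Y$ to the last vertex of $X$, go back along $X$ to a fixed ear of $R_{4L}$, traverse it, and follow $Y$ to its end.
\end{itemize}

This proves \eqref{eq:interval}. By genericity, it follows that $q_I\le sL^6$ for every $I$. Moreover $|A_I|\ge1+q_I/L^8$: for $q_I\ge L^8$ this follows from \eqref{eq:interval}, and otherwise from the fact that an ear is shorter than the subpath it bypasses.

Split the paths $I$ into two groups, each with at least $sL^8$ ears, and let $A$ and $B$ be the sums of the sets $A_I$ over the two groups. As $|P+Q|\ge|P|+|Q|-1$ for finite non-empty $P,Q\subseteq\mathbb Z$, we have $|A|,|B|>s$. The paths $I$ can be rerouted independently, so $\cS(G)$ contains a translate of $A+B$. This contradicts genericity.
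\end{proof}

\subsection{Cycles through dense subgraphs}

Call a graph a \emph{$K$-core} if it is bipartite, $KL^3$-robust, and has density at least $KL^6/4$.

\begin{lemma}\label{lemma:flexible}
Let $K\ge L^3$ be an integer, and let $C$ be a cycle in a graph $G$ which uses an edge of a $K$-core $D\subseteq G$. Then $|C|$ is within distance $3K$ of an integer which is $K$-flexible in $\cS(G)$.
\end{lemma}

The difficulty is that $C$ may pass through most of $D$, or even all of it. We need two auxiliary facts. The first is a standard expansion argument of the kind used by Koml\'os and Szemer\'edi \cite{KS}.

\begin{lemma}\label{lemma:robust}
Let $r\ge1$. A graph of density $\rho_0\ge rL^2$ has an $r$-robust subgraph of density at least $\rho_0/2$. In particular, a graph of density at least $KL^6$ contains a $K$-core.
\end{lemma}
\begin{proof}
Choose a subgraph $D$ maximising $e(D)/v(D)^{1+1/L}$, and let $v$ and $\rho$ be its order and density. Since $n^{1/L}\le2$, we have $\rho\ge\rho_0/2$. By maximality, a set $A\subseteq V(D)$ spans at most $\rho|A|(|A|/v)^{1/L}$ edges. Applying this to the complement of $A$ shows that at least $\rho|A|$ edges meet $A$.

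Let $|F|\le r$, let $A\subseteq V(D)\setminus F$, and let $A^+$ consist of $A$ and its neighbours in $D-F$. If $|A^+|\le v/2$, then
\[
\rho|A|\le r|A|+2^{-1/L}\rho|A^+|,
\]
so $|A^+|\ge2^{1/L}(1-2/L^2)|A|\ge2^{1/(2L)}|A|$. Hence every ball of radius $2L^2$ in $D-F$ has more than $v/2$ vertices, and any two such balls meet.

For the last assertion, first pass to a bipartite subgraph with at least half of the edges.
\end{proof}

\begin{lemma}\label{lemma:chain}
Let $t,d\ge1$ be integers. A bipartite graph with ordered classes and density at least $20tdL$ contains a chain of $t$ subgraphs, each of density at least $d$.
\end{lemma}
\begin{proof}
Let $v$ be the order of the graph. Embed both classes, preserving their orders, in $[2^a]$, where $v\le2^a<2v$. View the edges as points of $[2^a]^2$. A \emph{square} of side $\sigma$ is a product of two dyadic intervals of size $\sigma$. Call it \emph{heavy} if it contains at least $2d\sigma$ edges; these edges then form a graph of density at least $d$.

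The squares of side $\sigma$ lie on fewer than $4v/\sigma$ diagonals, and $t$ heavy squares on one diagonal give the required chain. So suppose that, for each $\sigma$, fewer than $4tv/\sigma$ squares of side $\sigma$ are heavy. The whole square is heavy and no square of side $1$ is, so every edge lies in a non-heavy quarter of a heavy square. The non-heavy quarters of a square of side $\sigma$ contain fewer than $4d\sigma$ edges in total. Summing over the at most $L$ values $\sigma\ge2$, the graph has fewer than $16tdLv$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:flexible}]
Suppose first that $C$ has fewer than $2K$ vertices in $D$, and let $ab$ be an edge of both $C$ and $D$. Grow a path in $D$ from $a$ by repeatedly joining its end to an unused vertex by a path of length at most $4L^2$, avoiding $C$ and all earlier vertices. Once at least $2K$ new vertices have been used, finish at $b$ in the same way. This is possible by robustness, and it uses at most $2K+8L^2\le3K$ new vertices. Replace the edge $ab$ by the resulting path.

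It therefore suffices to show that $|C|$ is $K$-flexible whenever $T=V(C)\cap V(D)$ has at least $2K$ vertices. We find $K$ modifications of $C$ such that any subset of them can be made simultaneously, and each has two variants whose lengths differ by $2$. We then let $g_i$ be the change in length caused by the shorter variant of the $i$-th modification.

Label $C$ by $1,2,\ldots$ in cyclic order. At most $v(D)$ edges of $D$ belong to $C$. Divide the remaining edges of $D$ according to their number of ends in $T$. One of the three resulting graphs, call it $\Gamma$, has density at least $KL^5$. We discard its isolated vertices.

\begin{itemize}
\item \textbf{Case 1: No end in $T$.} By Lemma \ref{lemma:robust}, $\Gamma$ has a $KL^3$-robust subgraph $D'$ of density at least $KL^5/2$. It is disjoint from $C$. Since $D$ is $2K$-connected, Menger's theorem gives $2K$ disjoint paths in $D$ from $T$ to $V(D')$, with no inner vertices in these sets. Let them start at $x_1<\cdots<x_{2K}$ and end at $y_1,\ldots,y_{2K}$, respectively.

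For $i=1,\ldots,K$ in turn, build the following gadget in $D'$ (a simple form of the adjusters of Liu and Montgomery \cite{LM}). Join three unused vertices in pairs to form a cycle. It has even length $2h\ge4$. Choose two vertices at distance $h-1$ along it, and join one to $y_{2i-1}$ and the other to $y_{2i}$. Each of these five paths is chosen to have length at most $4L^2$ and, apart from its ends, to avoid all the $y_j$ and all vertices used earlier. This is possible because fewer than $KL^3$ vertices are ever excluded.

The $i$-th gadget gives two paths from $x_{2i-1}$ to $x_{2i}$ whose lengths differ by $2$. The $i$-th modification replaces $C[x_{2i-1},x_{2i}]$ by one of them.

\item \textbf{Case 2: One end in $T$.} Order $T$ by the labels and $V(D)\setminus T$ arbitrarily. By Lemma \ref{lemma:chain}, $\Gamma$ contains a chain $\Gamma_1,\ldots,\Gamma_K$ of subgraphs as in $(\ast)$. Let $x_i<x_i'$ be the first and last vertices of $\Gamma_i$ on $C$. The $i$-th modification replaces $C[x_i,x_i']$ by one of two paths in $\Gamma_i$ from $x_i$ to $x_i'$ whose lengths differ by $2$.

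\item \textbf{Case 3: Both ends in $T$.} At least a $1/L$ fraction of the edges of $\Gamma$ have the same level. They form vertex-disjoint graphs, one for each dyadic interval of that level. Hence there are disjoint subpaths $X$ and $Y$ of $C$, directed by increasing labels, such that some edges of $\Gamma$ between them form a graph of density at least $KL^4$. By Lemma \ref{lemma:chain}, this graph contains a chain of $2K$ subgraphs of density at least $160L$.

In each member of the chain, apply Lemma \ref{lemma:chain} again with $t=2$, $d=4$ and $Y$ reversed. We obtain subgraphs $\Gamma'$ and $\Gamma''$ as in $(\ast)$ such that $\Gamma'$ precedes $\Gamma''$ on $X$ and follows it on $Y$. Let $x'$ be the first vertex of $\Gamma'$ on $X$ and $y'$ its last vertex on $Y$. Let $y''$ be the first vertex of $\Gamma''$ on $Y$ and $x''$ its last vertex on $X$. All vertices of $\Gamma'\cup\Gamma''$ lie on $X[x',x'']\cup Y[y'',y']$.

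A \emph{swap} replaces these two subpaths by a path in $\Gamma'$ from $x'$ to $y'$ and a path in $\Gamma''$ from $y''$ to $x''$. It exchanges the tails of $X$ and $Y$. The $2K$ swaps take place in the same order along $X$ and $Y$. So after any even number of them we have two disjoint paths in $V(X)\cup V(Y)$, one joining the ends of $X$ and the other joining the ends of $Y$. With the rest of $C$, they form a cycle. The $i$-th modification consists of the swaps numbered $2i-1$ and $2i$. Its two variants come from two choices for one of its four paths.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sparse}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be the largest even integer not exceeding $n^{1/5}/L^4$, and put
\[
s=k^4,\qquad K=8L^2k.
\]
By Lemma \ref{lemma:generic}, at most $2^{n-\Omega(n^{4/5}/L^{19})}$ subsets of $[n]$ are not $s$-generic. We show that only $2^{O(n/L)}$ cycle sets are $s$-generic.

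Let $G$ be an $n$-vertex graph such that $\cS(G)$ is $s$-generic, and let $H$ be a longest cycle of $G$. Take a maximal family of edge-disjoint $K$-cores in $G-E(H)$, and let $G_0$ be obtained from $G$ by deleting their edges. We count the possibilities for $\cS(G_0)$ and for $\cS(G)\setminus\cS(G_0)$ separately.

\begin{itemize}
\item By Lemma \ref{lemma:branch}, the edges of $G_0-E(H)$ lie within a set of at most $sL^{10}$ vertices. They contain no $K$-core, so by Lemma \ref{lemma:robust} their number is at most
\[
KL^6\cdot sL^{10}=8k^5L^{18}\le8n/L^2.
\]
Up to isomorphism, $G_0$ is determined by $|H|$ and a list of these edges. There are thus $2^{O(n/L)}$ possibilities for $\cS(G_0)$.

\item A cycle whose length is not in $\cS(G_0)$ uses an edge of a $K$-core. By Lemmata \ref{lemma:flexible} and \ref{lemma:sunflower}, its length is within distance $3K$ of a $k$-apex of $\cS(G)$. Since $s=k^4$, Lemma \ref{lemma:apex} covers these apices by $O(L^2s)$ intervals of length $k$. Hence
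\[
|\cS(G)\setminus\cS(G_0)|=O(L^2sK)=O(L^4k^5)=O(n/L^{16}),
\]
and there are $2^{O(n/L)}$ subsets of $[n]$ of at most this size.
\end{itemize}
The two sets together determine $\cS(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
By Theorem \ref{thm:main} we may assume that $d\le\sqrt n$. Put $s=\lfloor n/(dL^{12})\rfloor$. If $G$ is $d$-degenerate and $\cS(G)$ is $s$-generic, then by Lemma \ref{lemma:branch} at most $dsL^{10}\le n/L^2$ edges lie outside a longest cycle. Up to isomorphism there are $2^{O(n/L)}$ such graphs. By Lemma \ref{lemma:generic}, at most $2^{n-s/L^3}$ sets are not $s$-generic.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The natural goal is to decide whether the number of cycle sets is at most $2^{(1-c)n}$ for some $c>0$. Our results fall short of this, and for general graphs also of the weaker bound $2^{n-n^{1-o(1)}}$. We have made no attempt to optimise the powers of $\log n$.

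The only obstacle to the weaker bound in our proof is the term $s^2/k^4$ in Lemma \ref{lemma:apex}. Fix $\eps>0$, and let $k$ and $s$ be about $n^{\eps}$ and $n^{1-2\eps}$. If the $k$-apices of an $s$-generic set could always be covered by $sn^{o(1)}$ intervals of length $k$, then the same proof would give $2^{n-n^{1-2\eps-o(1)}}$. Such a statement says that long progressions with different starting points cannot overlap too much. This is a problem of arithmetic Kakeya type (see \cite{GR}), and it may well be difficult.

It might be easier to use the graph further. Lemma \ref{lemma:apex} allows the directions of different apices to be unrelated, whereas in our application they all come from paths in one graph. We do not know how to exploit this when those paths intersect each other many times.

\end{document}
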